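\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newenvironment{items}{\begin{enumerate}[topsep=3pt,itemsep=2pt,label=(\roman*)]}{\end{enumerate}}

\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\X}{{\mathscr X}}
\renewcommand{\P}{{\mathscr P}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\DG}{{\mathsf{DG}}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\rr}{{\mathbb R}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ho}{Ho}

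\title{Differential graded manifolds of arbitrary finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that finite-dimensional dg manifolds of arbitrary amplitude form a category of fibrant objects, provided that formal coordinates of degree zero are allowed. This extends a theorem of Behrend, Liao and Xu on positive amplitude to a category which also contains all Lie $k$-algebroids and dg manifolds of mixed amplitude, over varying base manifolds. The path spaces are deformations of a Koszul resolution of the diagonal. We also prove an inverse function theorem. It describes the homotopy category, and shows that derived manifolds embed in it fully faithfully. Finally, we prove that without formal coordinates of degree zero, the only structure of a category of fibrant objects with submersions as fibrations is the trivial one.
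\end{abstract}

\tableofcontents

\section{Introduction}

Dg manifolds describe two kinds of singular spaces in $C^\infty$-geometry. Those of positive amplitude, also called $L_\infty$-bundles, model derived intersections. Those of negative amplitude are Lie $k$-algebroids, and model infinitesimal quotients. The two kinds of directions occur together in the BRST and BV formalisms. Behrend, Liao and Xu \cite{BLX1} proved that $L_\infty$-bundles form a category of fibrant objects in the sense of Brown \cite{Br}, and Carchedi \cite{Ca} identified the resulting $\infty$-category with that of derived manifolds. The purpose of this paper is to remove the positivity assumption.

In this paper a {\em dg manifold} $\M$ of amplitude $[m,n]$ is given, up to isomorphism, by a manifold $M$, a graded vector bundle $L=L^m\oplus\ldots\oplus L^n$ of finite rank, and a square-zero derivation $Q$ of degree $1$ of the completed symmetric algebra $\widehat{\Sym}\,L^\vee$. The integers $m\leq n$ are arbitrary, and $Q$ need not be $\O_M$-linear. We allow $L^0\neq0$, so there may be formal as well as smooth coordinates of degree zero. Write $\DG$ for the category of dg manifolds and, for $m\leq 1$, write $\DG_m$ for the full subcategory where $L^i=0$ for $i<m$. Then $\DG_1$ is the category of $L_\infty$-bundles.

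The constant term of $Q$ is a section $\lambda_0$ of $L^1$. Its zero set is the {\em classical locus} $\pi_0(\M)$, and the quotient of $C^\infty(M)$ by its components is the {\em classical algebra} $R(\M)$. Linearizing $Q$ at a classical point gives the {\em tangent complex}. A morphism is {\em \'etale} if it induces quasi-isomorphisms of tangent complexes at all classical points. We call a morphism
\begin{items}
\item a {\em fibration}, if it is a submersion on the bases and its linear part is fiberwise surjective;
\item a {\em pointwise equivalence}, if it is \'etale and bijective on classical loci;
\item a {\em weak equivalence}, if it is \'etale and induces an isomorphism of classical algebras.
\end{items}
Conditions (i) and (ii) are the ones used in \cite{BLX1}. Conditions (ii) and (iii) agree in positive amplitude, but not in general (Example~\ref{ex:flat}).

\begin{trivlist}
\item {\bf Theorem A} (Theorem~\ref{thm:main}) {\it The category $\DG$ and each of its subcategories $\DG_m$, $m\leq1$, is a category of fibrant objects. This holds both for the weak equivalences and for the pointwise equivalences.}
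\end{trivlist}

The case $m=1$ is the main theorem of \cite{BLX1}. As in that paper, the essential point is to factor the diagonal.

\begin{trivlist}
\item {\bf Theorem B} (Theorem~\ref{thm:path}) {\it The diagonal of any dg manifold $\M$ factors as a weak equivalence $\M\to\P\M$ followed by a fibration $\P\M\to\M\times\M$. The base of $\P\M$ is a neighborhood of the diagonal in $M\times M$, and its bundle is $\ev_0^*L\oplus\ev_1^*L\oplus\ev_0^*(TM\oplus L)[-1]$.}
\end{trivlist}

The same graded bundle appears in \cite{BLX1}, where the differential is produced by homotopy transfer, separately over each short geodesic. That argument needs $Q$ to be tangent to the fibers of $L$, which already fails for a Lie algebroid with non-zero anchor. We start instead from the Koszul resolution of the diagonal and extend $Q$ to it, one power of the Koszul variables at a time. The summand $L^{-1}[-1]$ has degree zero, and this is how formal coordinates of degree zero enter.

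The finer class (iii) has the properties one expects of equivalences.

\begin{trivlist}
\item {\bf Theorem C} (Theorems~\ref{thm:section} and~\ref{thm:Ho}, Corollaries~\ref{cor:qi} and~\ref{cor:ff}) {\it Every fibration which is a weak equivalence has a section near the classical locus of its target. Morphisms in the homotopy category of $\DG$ are homotopy classes of germs along classical loci. Weak equivalences induce quasi-isomorphisms of function algebras. The $\infty$-category of derived manifolds embeds fully faithfully in the localization of $\DG$ at the weak equivalences.}
\end{trivlist}

One might hope to stay within the usual $\mathbb Z$-graded manifolds \cite{KS,Vy}, for which $L^0=0$. This is impossible, whatever the choice of weak equivalences.

\begin{trivlist}
\item {\bf Theorem D} (Theorem~\ref{thm:nogo}) {\it Suppose that the dg manifolds with $L^0=0$, or the Lie $k$-algebroids for some $k\geq1$, form a category of fibrant objects whose fibrations are the submersions. Then every morphism is a weak equivalence of that structure.}
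\end{trivlist}

We now compare these results with earlier work. In positive amplitude, the first three assertions of Theorem~C are proved in \cite{BLX2}; see also \cite{AT,Ca}. Rogers \cite{Ro} made Lie $n$-algebras of finite type into a category of fibrant objects. There the base is a point, and the notion of fibration is weaker than ours. Nuiten \cite{Nu} constructed semi-model structures on $L_\infty$-algebroids over a fixed dg algebra, and Pridham \cite{Pr} stressed that equivalences of Lie algebroids should be tested on tangent complexes.

Two recent results are closer to Theorem~A. Pi\v stalo (see \cite{Pi} and his earlier work recalled there) obtains a category of fibrant objects from strong homotopy Lie--Rinehart pairs over varying semi-free dg algebras. His setting is algebraic, has no finite rank condition, and keeps the derived base as a separate datum. Jiang \cite{Ji}, building on \cite{CJ}, shows that $L_\infty$ spaces, or transitive $L_\infty$-algebroids, over a {\em fixed} dg manifold form a category of fibrant objects, and asks whether the base can be allowed to vary. In Theorem~A the base varies and the anchor is arbitrary. Our objects carry no distinguished derived base, however, so we do not claim to answer the question for his category. Another structure, on Kuranishi spaces, is given in \cite{Ki}. To our knowledge, Theorems~A--D are new outside positive amplitude.

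The techniques have well-known sources. Koszul resolutions are used to factor maps of ordinary manifolds in \cite{BLX1,Ca}. The recursion in Section~\ref{sec:path} is of the kind familiar from the BFV construction \cite{St} and from Fedosov's work \cite{Fe}. The removal of contractible pairs in Section~\ref{sec:inv} goes back to minimal models of $L_\infty$-algebras \cite{Ko}; compare \cite{BLX2,KLS}.

\subsection*{Notations and conventions}

Manifolds are $C^\infty$, Hausdorff, second countable and of pure dimension; the empty manifold is allowed. Vector bundles have constant rank. Linear functions on $L^i$ have degree $-i$, and $L[-1]^i=L^{i-1}$. We use the same symbol for a vector bundle and its sheaf of sections.

\section{Preliminaries}

\subsection{Categories of fibrant objects}\label{sec:CFO}

Consider a category with finite products and two classes of morphisms, called weak equivalences and fibrations. A morphism in both classes is a {\em trivial fibration}. We have a {\em category of fibrant objects} \cite{Br} if the following axioms hold.
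\begin{items}
\item Both classes contain the isomorphisms, weak equivalences have the two-out-of-three property, and fibrations are closed under composition.
\item Each morphism to the final object $\ast$ is a fibration.
\item Fibrations admit arbitrary base change, and base change preserves fibrations and trivial fibrations.
\item Each diagonal $Y\to Y\times Y$ is a weak equivalence $Y\to P$ followed by a fibration $P\to Y\times Y$. Such a $P$ is called a {\em path space object}.
\end{items}
The homotopy category $\Ho$ is obtained by inverting the weak equivalences. We use three standard facts.
\begin{enumerate}[label=(F\arabic*),topsep=3pt,itemsep=2pt]
\item Every morphism is a weak equivalence followed by a fibration \cite[Factorization lemma]{Br}.
\item Every morphism of $\Ho$ has the form $gt^{-1}$ with $t$ a weak equivalence. Morphisms $g_0,g_1:X\to Y$ agree in $\Ho$ if and only if $(g_0t,g_1t)$ lifts to some path space object of $Y$, for some weak equivalence $t:X'\to X$ \cite[Theorem~1]{Br}.
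\item Any two path space objects of $Y$ receive trivial fibrations over $Y\times Y$ from a third one \cite[Lemma~2.4]{BLX1}.
\end{enumerate}

\subsection{Graded manifolds}

\begin{defn}
A {\em graded manifold} is a manifold $M$ with a sheaf $\A$ of graded commutative $\rr$-algebras, an ideal $\nn\subset\A$ and an identification $\A/\nn=\O_M$, such that locally
$$\A\cong\O_M[[\theta^1,\ldots,\theta^r]],\qquad \nn=(\theta^1,\ldots,\theta^r).$$
The $\theta^j$ have a fixed list of integer degrees, which may include zero. A function of degree $d$ is a formal series all of whose monomials have degree $d$.

A {\em morphism} $f:(M,\A)\to(N,\B)$ consists of a smooth map $\underline f:M\to N$ and a homomorphism of sheaves of graded algebras $f^*:\B\to\underline f_*\A$ which preserves the ideals $\nn$ and lifts $\underline f^*$.
\end{defn}

We write $\bar a\in\O_M$ for the reduction of $a\in\A$, and $\mm_x$ for the ideal of germs at $x$ with $\bar a(x)=0$. Every function of non-zero degree lies in $\nn$. The {\em bundle} $L$ of the graded manifold is defined by $L^\vee=\nn/\nn^2$. The amplitude is $[m,n]$ if $L$ is concentrated in degrees $m,\ldots,n$. If $E$ is the bundle of the target, a morphism $f$ has a {\em linear part} $L\to\underline f^*E$. A chart provides {\em smooth coordinates}, coming from $M$, and {\em formal coordinates} $\theta^j$.

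The next lemma is standard when $L^0=0$ \cite{KS,Vy}. We recall the proof to show that this restriction is not needed.

\begin{lem}\label{lem:basic}
\begin{items}
\item A derivation of a chart, or a morphism into a chart, is determined by its values on the coordinates. These values may be any functions of the appropriate degrees, except that a morphism must send formal coordinates into $\nn$, and the reductions of the images of the smooth coordinates must define a map into the chart.
\item A morphism which is a diffeomorphism on bases and has invertible linear part is an isomorphism. Hence lifts to $\A^0$ of coordinates on $M$, together with lifts to $\nn$ of a homogeneous frame of $L^\vee$, form a coordinate system.
\item There is a {\em splitting}, that is, an isomorphism $\A\cong\widehat{\Sym}_{\O_M}L^\vee$ inducing the identity on $\O_M$ and on $L^\vee$.
\end{items}
\end{lem}
\begin{proof}
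(i) For existence, use $\sum D(z)\,\partial/\partial z$ in the case of a derivation $D$, and Taylor expansion in the case of a morphism. By Hadamard's lemma, every germ at $x$ is congruent modulo $\mm_x^k$ to a polynomial in the coordinates. Morphisms preserve these powers, and derivations lower them by at most one. A function lying in $\mm_x^k$ for all $x$ and $k$ is zero. This proves uniqueness.

(ii) The $\nn$-adic filtrations are complete in each degree, and the morphism is an isomorphism on the associated graded algebras $\Sym L^\vee$.

(iii) An algebra section $\O_M\to(\A/\nn^k)^0$ lifts locally to $(\A/\nn^{k+1})^0$, by the argument for (i). The lifts form a torsor under the $\O_M$-module of derivations $\O_M\to(\Sym^kL^\vee)^0$, so a global lift exists. In the limit we get a section $\O_M\to\A^0$. Now choose an $\O_M$-linear section of $\nn\to L^\vee$. The induced map $\widehat{\Sym}\,L^\vee\to\A$ is an isomorphism on associated graded algebras, and hence an isomorphism.
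\end{proof}

In particular, $\A$ admits partitions of unity.

\section{The category of dg manifolds}

\subsection{Dg manifolds}

\begin{defn}
A {\em dg manifold} $\M=(M,\A,Q)$ is a graded manifold with an $\rr$-linear derivation $Q$ of $\A$ of degree $1$ such that $Q^2=0$. Morphisms are required to intertwine the derivations. The restriction of $\M$ to an open set $U\subset M$ is denoted by $\M|_U$.
\end{defn}

If $L$ is concentrated in positive degrees, or in negative degrees, then there are only finitely many monomials of each degree and the completion has no effect. Thus $\DG_1$ is the category of $L_\infty$-bundles \cite[Proposition~3.13]{BLX1}, and the objects of amplitude $[-k,-1]$ are the Lie $k$-algebroids. An example of the latter is $T[1]\rr$, whose functions are the differential forms on $\rr$ with the de~Rham differential.

By the Leibniz rule, the map $\A^{-1}\to\O_M$, $a\mapsto\overline{Qa}$, vanishes on $\nn^2$ and is $\O_M$-linear on the quotient. It is therefore a section $\lambda_0$ of $L^1$, called the {\em curvature}. Put
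$$\pi_0(\M)=\{\lambda_0=0\},\qquad I(\M)=\{\langle\lambda_0,\zeta\rangle\mid\zeta\in\Gamma((L^1)^\vee)\},\qquad R(\M)=C^\infty(M)/I(\M).$$
The linear part of a morphism sends curvature to curvature, so $\pi_0$ and $R$ are functors. The classical points of $\M$ are the same as the morphisms $\ast\to\M$.

\subsection{\'Etale morphisms and weak equivalences}

At a classical point $x$, the derivation $Q$ preserves $\mm_x$. It makes $\mm_x/\mm_x^2$ into a finite-dimensional complex, the {\em cotangent complex}. Its dual is the {\em tangent complex} $T\M|_x$, whose underlying graded space is isomorphic to $TM|_x\oplus L|_x$.

\begin{defn}
A morphism $f:\M\to\N$ is {\em \'etale} if $T\M|_x\to T\N|_{f(x)}$ is a quasi-isomorphism for every $x\in\pi_0(\M)$. An \'etale morphism is a {\em pointwise equivalence} if $\pi_0(\M)\to\pi_0(\N)$ is bijective. It is a {\em weak equivalence} if $R(\N)\to R(\M)$ is an isomorphism.
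\end{defn}

\begin{lem}\label{lem:we}
\begin{items}
\item A weak equivalence induces a homeomorphism of classical loci. In particular, it is a pointwise equivalence.
\item Both classes have the two-out-of-three property.
\item If $U\supset\pi_0(\M)$ is open, then $\M|_U\to\M$ is a weak equivalence.
\item The two classes agree on $\DG_1$.
\end{items}
\end{lem}
\begin{proof}
(i) The $\rr$-algebra homomorphisms $C^\infty(M)\to\rr$ are the evaluations at points. Hence $\pi_0(\M)$ is the set of homomorphisms $R(\M)\to\rr$, and its topology is the weakest one for which all elements of $R(\M)$ are continuous.

(ii) This follows from (i) and the same property of isomorphisms and quasi-isomorphisms.

(iii) Off $\pi_0(\M)$ there is a section $\zeta$ with $\langle\lambda_0,\zeta\rangle=1$. So every function vanishing near $\pi_0(\M)$ lies in $I(\M)$, and likewise over $U$. Choose $\chi$ supported in $U$ and equal to $1$ near $\pi_0(\M)$. Then multiplication by $\chi$ induces an inverse of $R(\M)\to R(\M|_U)$.

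(iv) In positive amplitude $R(\M)=H^0(\A(M),Q)$. By \cite[Theorem~C]{BLX2}, a pointwise equivalence of $L_\infty$-bundles induces a quasi-isomorphism on global functions.
\end{proof}

\subsection{Fibrations}

\begin{defn}\label{def:fib}
A morphism $p:\M\to\N$ is a {\em fibration} if $\underline p$ is a submersion and the linear part $L\to\underline p^*E$ is surjective.
\end{defn}

When $L^0$ and $E^0$ vanish, this is the usual notion of a submersion of graded manifolds. Isomorphisms, open embeddings, morphisms to $\ast$ and composites of fibrations are fibrations.

\begin{prop}\label{prop:pullback}
Let $p:\M\to\N$ be a fibration and $g:\N'\to\N$ any morphism. Then $\M'=\M\times_\N\N'$ exists. It has base $M\times_NN'$ and bundle $L\times_EE'$, and $p':\M'\to\N'$ is a fibration. If $p$ is a weak equivalence, or a pointwise equivalence, then so is $p'$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:basic}(ii), the pullbacks of coordinates $y$ on $\N$ extend locally to coordinates $(p^*y,z)$ on $\M$. By Lemma~\ref{lem:basic}(i), the fibered product of graded manifolds then exists locally, with coordinates $(y',z)$, where $y'$ are coordinates on $\N'$. The local pieces glue by their universal property. The result has the stated base and bundle, and $p'$ satisfies the conditions of Definition~\ref{def:fib}.

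Define $Q$ on $y'$ by pulling back $Qy'$ from $\N'$, and on $z$ by pulling back $Qz$ from $\M$. Both projections intertwine the derivations: this is checked on coordinates, and for $p^*y$ it holds because $p$ and $g$ commute with $Q$. The derivation is uniquely determined by this property, so it is globally defined. The equation $Q^2=0$ and the universal property among dg manifolds also follow by checking on coordinates.

The curvature of $\M'$ is the pair formed by the curvatures of $\M$ and $\N'$. Therefore
$$\pi_0(\M')=\pi_0(\M)\times_{\pi_0(\N)}\pi_0(\N'),$$
and $I(\M')$ is generated by the pullbacks of $I(\M)$ and $I(\N')$. The coordinates show that each tangent complex of $\M'$ is the fibered product of the corresponding tangent complexes. Surjective quasi-isomorphisms are stable under base change, so the assertion on pointwise equivalences follows.

Finally, the functor $C^\infty(\,\cdot\,)$ takes transversal fibered products of manifolds to pushouts of $C^\infty$-rings, and the quotient of a $C^\infty$-ring by any ideal is a $C^\infty$-ring \cite[Chapter~I]{MR}. Thus $R(\M')$ is the pushout of $R(\M)\leftarrow R(\N)\to R(\N')$. If $R(\N)\to R(\M)$ is an isomorphism, then so is $R(\N')\to R(\M')$.
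\end{proof}

\section{The derived path space}\label{sec:path}

\begin{thm}\label{thm:path}
Let $\M$ be a dg manifold with base $M$ and bundle $L$. There is a dg manifold $\P\M$ whose base is an open neighborhood $U$ of the diagonal in $M\times M$ and whose bundle is
$$\ev_0^*L\oplus\ev_1^*L\oplus\ev_0^*(TM\oplus L)[-1],$$
where $\ev_0,\ev_1:U\to M$ are the projections, together with a factorization
$$\M\xrightarrow{\ s\ }\P\M\xrightarrow{(\ev_0,\ev_1)}\M\times\M$$
of the diagonal, such that
\begin{items}
\item $(\ev_0,\ev_1)$ is a fibration;
\item $s$ is a weak equivalence;
\item $s^*$ is a quasi-isomorphism on global functions.
\end{items}
In particular, if $\M$ has amplitude $[m,n]$ with $m\leq1$ and $n\geq0$, then $\P\M$ has amplitude $[m,n+1]$.
\end{thm}

We first describe the graded manifold, then construct its differential, and then verify (i)--(iii).

\subsection{The Koszul resolution of the diagonal}

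Fix a splitting of $\M$, an affine connection on $M$ and a connection on $L$ preserving the grading. By the tubular neighborhood theorem, the exponential map identifies a fiberwise star-shaped open neighborhood of the zero section of $TM$ with an open neighborhood $U$ of the diagonal. Under this identification $\ev_0$ is the bundle projection. Parallel transport along geodesics identifies $\ev_1^*L$ with $\ev_0^*L$. We then apply the automorphism $(\ell_0,\ell_1)\mapsto(\ell_0,\ell_1-\ell_0)$ of $\ev_0^*(L\oplus L)$.

Put $V=TM\oplus L$. These identifications give local coordinates $(x,\theta,u)$ on $(\M\times\M)|_U$. Here $(x,\theta)$ are the coordinates of the first factor, and $u=(u^a)$ are linear coordinates on the fibers of $V$. We write $u=(v,w)$, where the $v$ are smooth coordinates along $TM$ and the $w$ are formal coordinates along $L$. The ideal of the diagonal is generated by the $u^a$. It is preserved by the derivation $Q$ of $\M\times\M$, because the diagonal is a morphism of dg manifolds.

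To obtain the graded manifold underlying $\P\M$, add the summand $\ev_0^*V[-1]$ to the bundle. This adjoins formal coordinates $\xi^a$ of degree $|u^a|-1$. Under a change of frame, the $u^a$ and the $\xi^a$ transform by the same matrix of functions of $x$.

Let $C$ be the sheaf of functions on this graded manifold, pushed forward to $M$ along $\ev_0$. It is a sheaf of $\O_M$-algebras. Let $C_k$ be the part which is homogeneous of order $k$ in the $\xi^a$, and put $F^k=\prod_{j\geq k}C_j$. Then $C=F^0$, and $C_0$ consists of the functions on $(\M\times\M)|_U$. Let $\Xi=V[-1]^\vee\subset C_1$ be the $\O_M$-module spanned by the $\xi^a$. A derivation of $C$ vanishing on $C_0$ is the same thing as an $\O_M$-linear map $\Xi\to C$.

The derivations
$$\delta=\sum_au^a\frac{\partial}{\partial\xi^a},\qquad\kappa=\sum_a\xi^a\frac{\partial}{\partial u^a}$$
are globally defined, and have degrees $1$ and $-1$. For $t\in[0,1]$, so is the morphism $\rho_t(x,\theta,u,\xi)=(x,\theta,tu,t\xi)$, since $U$ is star-shaped. By Hadamard's lemma, the kernel $J$ of $\rho_0^*$ is locally generated by the $u^a$ and $\xi^a$.

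\begin{lem}\label{lem:h}
There is an $\O_M$-linear operator $h$ of degree $-1$ on $C$ such that $h(C_k)\subset C_{k+1}$ and $\delta h+h\delta=\id-\rho_0^*$.
\end{lem}
\begin{proof}
Since $\kappa c\in F^1$, the function $\rho_t^*\kappa c$ is divisible by $t$. Define
$$hc=\int_0^1\rho_t^*(\kappa c)\,\frac{dt}{t},$$
where each coefficient of the formal series is integrated separately. The derivation $\delta$ commutes with $\rho_t^*$ and with the integral. Moreover, $\delta\kappa+\kappa\delta$ is the Euler vector field of the variables $(u,\xi)$. Hence $(\delta h+h\delta)c=\int_0^1\frac{d}{dt}\rho_t^*c\,dt=c-\rho_0^*c$.
\end{proof}

\subsection{The construction of $\P\M$}

Call a derivation $D$ of $C$ of degree $1$ {\em admissible} if
$$D|_{C_0}=Q\qquad\text{and}\qquad(D-\delta)\,\Xi\subset F^1.$$
For such a derivation, $D-\delta$ preserves every $F^k$. Also $D$ preserves $J$, because $Qu^a$ lies in the ideal generated by the $u^b$, and $D\xi^a\in u^a+F^1$.

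\begin{prop}\label{prop:D}
There is an admissible derivation $D$ with $D^2=0$.
\end{prop}
\begin{proof}
Over a chart of $M$ on which $V$ is trivial, the formulas $D|_{C_0}=Q$ and $D\xi^a=u^a$ define an admissible derivation. Patching by a partition of unity on $M$, we obtain a global one.

For any admissible $D$, the derivation $D^2=\frac12[D,D]$ vanishes on $C_0$. Suppose that $D^2\Xi\subset F^k$, which is automatic for $k=0$. Then $D^2C\subset F^k$. Let $r:\Xi\to C_k$ be the component of $D^2|_\Xi$ in $C_k$. This map is $\O_M$-linear. We claim that
\begin{equation}\label{eq:closed}
\delta\, r(\xi)=0\quad\text{and}\quad\rho_0^*\,r(\xi)=0\qquad\text{for all }\xi\in\Xi.
\end{equation}
The second equation holds for $k\geq1$ because $r(\xi)\in F^1$, and for $k=0$ because $D$ preserves $J$. The first is trivial for $k=0$. For $k\geq1$ we have
$$\delta\, r(\xi)\equiv D(D^2\xi)=D^2(D\xi)\equiv0\pmod{F^k}.$$
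As $\delta\, r(\xi)\in C_{k-1}$, this proves \eqref{eq:closed}.

Lemma~\ref{lem:h} now gives $r=\delta hr$. Let $T$ be the derivation of degree $1$ which vanishes on $C_0$ and equals $hr$ on $\Xi$. Then $TC\subset F^{k+1}$, and $D-T$ is admissible. Modulo $F^{k+1}$,
$$(D-T)^2\xi=D^2\xi-DT\xi-TD\xi+T^2\xi\equiv r(\xi)-\delta h\,r(\xi)=0.$$

Starting with $k=0$ and repeating this step, we get admissible derivations $D_k$ with $D_k^2C\subset F^k$ and $(D_{k+1}-D_k)C\subset F^{k+1}$. They converge to an admissible derivation $D$. Admissible derivations lower the filtration by at most one, so $D^2-D_k^2$ takes values in $F^k$. Thus $D^2C\subset F^k$ for every $k$, and $D^2=0$.
\end{proof}

We equip $\P\M$ with such a derivation $D$.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The inclusion $C_0\subset C$ commutes with the differentials, so it defines a morphism $(\ev_0,\ev_1):\P\M\to\M\times\M$. This is an open embedding on the bases, and its linear part is a projection. That proves (i).

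Let $s^*:C\to C/J=\A$ be the quotient map. Since $D$ preserves $J$ and $\ev_0^*$ commutes with the differentials, $s$ is a morphism of dg manifolds. Its composite with $(\ev_0,\ev_1)$ is the diagonal.

(ii) In degree $1$ the bundle of $\P\M$ is $\ev_0^*L^1\oplus\ev_1^*L^1\oplus\ev_0^*TM\oplus\ev_0^*L^0$. We have $D\xi^a\equiv u^a$ modulo $F^1$, and both $F^1$ and the coordinates $w$ lie in $\nn$. Hence the curvature of $\P\M$ is
$$(\ev_0^*\lambda_0,\ \ev_1^*\lambda_0,\ v,\ 0),$$
where $v$ is the tautological section of $\ev_0^*TM$. The components of $v$ generate the ideal of the diagonal in $C^\infty(U)$. It follows that $s$ induces an isomorphism $R(\P\M)\cong R(\M)$.

At a classical point, the map of cotangent complexes induced by $s$ is surjective. Its kernel has the classes of the $u^a$ and $\xi^a$ as a basis. The span of the $u^a$ is a subcomplex, and the differential of $\xi^a$ is $u^a$ plus a combination of the $\xi^b$. So the kernel is the cone of an isomorphism, and $s$ is \'etale.

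(iii) The map $s^*$ is surjective on global functions, so it suffices to show that $J(M)$ is acyclic. Let $c\in J(M)\cap F^k$ satisfy $Dc=0$, and let $c_k$ be its component in $C_k$. Then $\delta c_k=0$ and $\rho_0^*c_k=0$, so $c_k=\delta hc_k$. Hence $c-Dhc_k$ is a closed element of $F^{k+1}$. By iteration, $c=Db$ for a convergent sum $b\in F^1\subset J$.
\end{proof}

\subsection{Proof of Theorem~A}

\begin{thm}\label{thm:main}
With the fibrations of Definition~\ref{def:fib}, and with either the weak equivalences or the pointwise equivalences, $\DG$ is a category of fibrant objects. The same is true of $\DG_m$ for every $m\leq1$.
\end{thm}
\begin{proof}
Axioms (i) and (ii) of Section~\ref{sec:CFO} follow from Lemma~\ref{lem:we} and the remarks after Definition~\ref{def:fib}. Finite products and axiom (iii) are provided by Proposition~\ref{prop:pullback}. Axiom (iv) is Theorem~\ref{thm:path}, for both classes by Lemma~\ref{lem:we}(i). The formulas for the bundles of $\M\times_\N\N'$ and $\P\M$ show that both constructions preserve $\DG_m$.
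\end{proof}

\subsection{Homotopy fibered products}

Any two morphisms $\M\to\N\leftarrow\M'$ now have a finite-dimensional homotopy fibered product, represented by $\M\times_\N\P\N\times_\N\M'$.

\begin{ex}
Let $\mathfrak g$ be a Lie algebra, and let $\N=\mathfrak g[1]$ with the Chevalley--Eilenberg differential. The bundle of $\P\N$ is $\mathfrak g[1]\oplus\mathfrak g[1]\oplus\mathfrak g$. So the homotopy fibered product of $\ast\to\N\leftarrow\ast$ is the formal neighborhood of $0$ in $\mathfrak g$. This is the formal manifold underlying the formal group of $\mathfrak g$.
\end{ex}

\begin{ex}\label{ex:flat}
The path space of $T[1]\rr$ has coordinates $t_0,t_1,dt_0,dt_1$ together with formal coordinates $\xi,y$ of degrees $-1,0$. One may take $D\xi=t_1-t_0-y$ and $Dy=dt_1-dt_0$. A function $\varphi\in C^\infty(\rr)$ defines a morphism $\rr\to T[1]\rr$. Its homotopy fiber over $0$ is the dg manifold $\X_\varphi$ with
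$$\A(\rr)=C^\infty(\rr)[[y,\xi]],\qquad Q\xi=\varphi-y,\qquad Qy=0.$$

Let $x$ be the coordinate on $\rr$, and take $\varphi=e^{-1/x^2}$. Multiplying $y$ and $\xi$ by $\varphi/x$ defines a morphism $\X_x\to\X_\varphi$ over the identity of $\rr$. Both classical loci are $\{0\}$, and both tangent complexes project quasi-isomorphically onto $T\rr|_0$. So this morphism is a pointwise equivalence. It is not a weak equivalence, since $(\varphi)\neq(x)$.

It is not a quasi-isomorphism on functions either. The function $\varphi=(x-y)\sum_{k\geq0}\varphi x^{-k-1}y^k$ is exact on $\X_x$. It is not exact on $\X_\varphi$, because $\varphi=(\varphi-y)\sum_k g_ky^k$ would force $g_0=1$ and $\varphi g_1=1$.
\end{ex}

\section{The inverse function theorem}\label{sec:inv}

In this section, trivial fibrations and homotopy categories refer to the weak equivalences, not to the pointwise equivalences.

\subsection{Sections of trivial fibrations}

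\begin{thm}\label{thm:section}
Let $p:\M\to\N$ be a trivial fibration. There are an open neighborhood $U$ of $\pi_0(\N)$ and a morphism $\sigma:\N|_U\to\M$ such that $p\sigma$ is the inclusion.
\end{thm}

We remove first the smooth and then the formal coordinates along the fibers of $p$. By Lemma~\ref{lem:we}(iii), we may at any time {\em shrink} $M$ to an open neighborhood of $Z=\pi_0(\M)$. Let $\mu_0$ be the curvature of $\N$, and let $K$ be the kernel of the linear part of $p$. Choose a decomposition $L=\underline p^*E\oplus K$, and write $\lambda_0=(\underline p^*\mu_0,\nu)$ with $\nu\in\Gamma(K^1)$. Using a splitting of $\M$, we regard sections of $K^\vee$ as elements of $\nn$.

\begin{lem}\label{lem:smooth}
There are an open neighborhood $U$ of $\pi_0(\N)$ and a morphism $\M_1\to\M$ whose composite with $p$ is a trivial fibration $\M_1\to\N|_U$ covering the identity of $U$.
\end{lem}
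\begin{proof}
Let $T_{M/N}$ be the vertical tangent bundle. For $x\in Z$, the derivative of $\nu$ gives a linear map $T_{M/N}|_x\to K^1|_x$. A vector in its kernel annihilates $I(\M)$ and $\underline p^*C^\infty(N)$. These two subspaces span $C^\infty(M)$, because $R(\N)\to R(\M)$ is surjective. So the map is injective.

A connection on $K^1$ extends these maps to a bundle map $\beta:T_{M/N}\to K^1$, which is injective after shrinking $M$. Choose a subbundle $G\subset(K^1)^\vee$ that pairs perfectly with the image of $\beta$. Let $\tau\in\Gamma(G^\vee)$ be the restriction of $\nu$ to $G$. The vertical derivative of $\tau$ is invertible along $Z$. After shrinking again, it is invertible at every zero of $\tau$. The zero set $M_1\supset Z$ of $\tau$ is then a closed submanifold, and $M_1\to N$ is a local diffeomorphism.

Let $(c_j)$ be a local frame of $G$, and complete it to a frame $(c_j,c'_l)$ of $K^\vee$. The reductions $\overline{Qc_j}$ are the components of $\tau$. If $y$ denotes coordinates on $\N$, Lemma~\ref{lem:basic}(ii) shows that
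$$(p^*y,\ Qc_j,\ c_j,\ c'_l)$$
is a coordinate system on $\M$ near any given point of $M_1$, in which the $Qc_j$ are smooth coordinates. The ideal generated by $G$ and $QG$ is stable under $Q$. It is locally generated by the $c_j$ and $Qc_j$, and it is the unit ideal off $M_1$. The quotient by this ideal is therefore a dg manifold $\M_1$ with base $M_1$ and coordinates $(p^*y,c'_l)$. In particular, $\M_1\to\N$ is a fibration.

The components of $\tau$ generate the ideal of $M_1$ and belong to $I(\M)$, so $R(\M_1)=R(\M)$. At a classical point, the map of cotangent complexes induced by $\M_1\to\M$ is surjective. Its kernel has basis $(c_j,Qc_j)$ and is acyclic. Hence $\M_1\to\M$ is a weak equivalence, and $\M_1\to\N$ is a trivial fibration.

By Lemma~\ref{lem:we}(i), the local diffeomorphism $M_1\to N$ has a continuous section over $\pi_0(\N)$ with image $Z$. A section of a sheaf over a closed subset of a manifold extends to an open neighborhood \cite[II.3.3.1]{Go}. So our section extends to an open set $U\supset\pi_0(\N)$, and the extension is an open embedding $U\to M_1$. It remains to restrict $\M_1$ to its image.
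\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
By Lemma~\ref{lem:smooth}, we may assume that $M=N$ and $\underline p=\id$. From now on we shrink $M$ and $N$ together. The isomorphism $R(\N)\to R(\M)$ says that $I(\M)=I(\N)$.

We first arrange that $\nu=0$. Choose finitely many sections $e_i$ of $K^1$ and $\epsilon_i$ of $(K^1)^\vee$ with $\sum_i e_i\otimes\epsilon_i=\id$. Each function $\langle\nu,\epsilon_i\rangle$ lies in $I(\N)$, so it equals $\langle\mu_0,\eta_i\rangle$ for some $\eta_i\in\Gamma((E^1)^\vee)$. Thus $\nu=S\mu_0$, where $S=\sum_i e_i\otimes\eta_i:E^1\to K^1$. If we replace the complement $E^1$ of $K^1$ in $L^1$ by the graph of $S$, the new $\nu$ vanishes.

Now $Qc\in\nn$ for every section $c$ of $K^\vee$. For $|c|=-1$ this is the equation $\nu=0$, and in the other degrees it is automatic. Put $W=K^\vee$, and let $dc$ be the class of $Qc$ in $L^\vee/E^\vee\cong W$. For $g\in\O_M$ we have $(Qg)c\in\nn^2$, so $d:W\to W$ is a bundle map of degree $1$. At $x\in Z$, the pair $(W|_x,d)$ is the quotient of the cotangent complex of $\M$ by that of $\N$. It is acyclic, since $p$ is \'etale.

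We construct subbundles $G^i\subset W^i$, by descending induction on $i$, such that $G^i$ is complementary to $\ker d$ at the points of $Z$. For large $i$ take $G^i=0$. Suppose that $G^{i+1}$ has been chosen. By acyclicity, the map $W^i\to W^{i+1}/G^{i+1}$ induced by $d$ is surjective along $Z$, and its kernel there is $\ker d$. After shrinking, it is surjective everywhere. Let $G^i$ be a complement of its kernel. After finitely many steps we obtain a graded subbundle $G\subset W$ such that $d$ is injective on $G$ and $W=G\oplus dG$.

Let $(c_j)$ be a local frame of $G$. By Lemma~\ref{lem:basic}(ii), the functions $(p^*y,c_j,Qc_j)$ form a coordinate system on $\M$, in which the $c_j$ and $Qc_j$ are formal. Hence $p^*$ induces an isomorphism $\B\to\A/(G,QG)$ of sheaves of dg algebras. The composite $\A\to\A/(G,QG)\cong\B$ defines the required section.
\end{proof}

\subsection{The homotopy category}

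A {\em germ} from $\M$ to $\N$ is a morphism $\M|_U\to\N$, where $U$ is an open neighborhood of $\pi_0(\M)$. By Lemma~\ref{lem:we}(iii), it defines a morphism $\M\to\N$ in the homotopy category. Two germs $g_0,g_1$ are {\em homotopic} if $(g_0,g_1)$ lifts to $\P\N$ over some neighborhood of $\pi_0(\M)$.

\begin{thm}\label{thm:Ho}
In $\DG$, and in each $\DG_m$, the following hold.
\begin{items}
\item Every morphism of the homotopy category is represented by a germ.
\item Two germs represent the same morphism if and only if they are homotopic.
\item A morphism is a weak equivalence if and only if it becomes invertible in the homotopy category.
\end{items}
\end{thm}
\begin{proof}
(i) By (F2), the given morphism is $gt^{-1}$ for some $(t,g):\M'\to\M\times\N$ with $t$ a weak equivalence. Use (F1) to factor $(t,g)$ as a weak equivalence followed by a fibration $(q,g'):\M''\to\M\times\N$. Then $q$ is a trivial fibration, and $gt^{-1}=g'q^{-1}$. If $\sigma$ is a section of $q$ as in Theorem~\ref{thm:section}, the germ $g'\sigma$ represents this morphism.

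(ii) Homotopic germs represent the same morphism, because $\ev_0$ and $\ev_1$ are both inverse to $s$ in the homotopy category. For the converse, we may assume that $g_0$ and $g_1$ are defined on all of $\M$. By (F2), there is a weak equivalence $t:\M'\to\M$ such that $(g_0t,g_1t)$ lifts to a path space object $\P'$. By (F3), there are trivial fibrations $\P'\leftarrow\P''\to\P\N$ over $\N\times\N$. Replacing $\M'$ by $\M'\times_{\P'}\P''$, we may assume that $\P'=\P\N$.

Thus $t$ factors through the fibration $\mathscr E=\M\times_{\N\times\N}\P\N\to\M$. Factor $\M'\to\mathscr E$ as a weak equivalence followed by a fibration $\M''\to\mathscr E$. Then $\M''\to\M$ is a trivial fibration. A section of it near $\pi_0(\M)$, composed with $\M''\to\mathscr E\to\P\N$, is the desired homotopy.

(iii) Consider the functor $R$, and the functor sending $\M$ to the set $\pi_0(\M)$ together with the family of graded vector spaces $H(T\M|_x)$. Both invert weak equivalences, so both factor through the homotopy category. A morphism inverted by both is a weak equivalence.
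\end{proof}

\begin{cor}\label{cor:qi}
A weak equivalence $f:\M\to\N$ induces a quasi-isomorphism $\B(N)\to\A(M)$.
\end{cor}
\begin{proof}
Off $Z=\pi_0(\M)$ there is a function $b$ of degree $-1$ with $\overline{Qb}=1$. Then $Qb$ is invertible and $Q(b/Qb)=1$. Hence $\A(O)$ is acyclic for every open set $O\subset M\setminus Z$; compare \cite{KLS}. For an open set $U\supset Z$, the Mayer--Vietoris sequence of the cover $\{U,M\setminus Z\}$ now shows that $\A(M)\to\A(U)$ is a quasi-isomorphism. So every germ induces a map on cohomology.

By Theorem~\ref{thm:path}(iii), $\ev_0^*$ and $\ev_1^*$ agree on cohomology. Therefore homotopic germs induce the same map. By Theorem~\ref{thm:Ho}, there is a germ $g$ from $\N$ to $\M$ such that $fg$ and $gf$ are homotopic to the identity germs. On cohomology, $g^*$ is inverse to $f^*$.
\end{proof}

\begin{cor}\label{cor:ff}
For $m\leq1$, the functor $\Ho(\DG_m)\to\Ho(\DG)$ is fully faithful. So is the corresponding functor between the $\infty$-categorical localizations, and the latter preserves finite limits. In particular, the $\infty$-category of derived manifolds is a full subcategory of the localization of $\DG$.
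\end{cor}
\begin{proof}
If $\M$ and $\N$ belong to $\DG_m$, then so do $\M|_U$ and $\P\N$. The descriptions of the morphisms in Theorem~\ref{thm:Ho} are therefore the same in the two categories.

For the second assertion we use two results from \cite[Sections~7.5 and~7.6]{Ci}. First, the localization of a category of fibrant objects has finite limits, and a functor preserving the final object, fibrations, weak equivalences and base changes of fibrations induces a functor preserving finite limits. Second, a functor between $\infty$-categories with finite limits which preserves these limits is an equivalence as soon as it is an equivalence on homotopy categories.

The first result applies to $\DG_m\subset\DG$. By the first assertion of the corollary, every cospan in the essential image lifts up to equivalence. So the essential image is closed under finite limits, and the second result shows that our functor is an equivalence onto it. Finally, the localization of $\DG_1$ is the $\infty$-category of derived manifolds, by \cite{Ca} and Lemma~\ref{lem:we}(iv).
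\end{proof}

\section{The need for formal coordinates of degree zero}

\begin{thm}\label{thm:nogo}
Let $\mathsf C\subset\DG$ be the full subcategory of objects with $L^0=0$, or that of objects of amplitude $[-k,-1]$ for a fixed $k\geq1$. Suppose that a class of morphisms $\mathsf W$, together with the fibrations of Definition~\ref{def:fib}, makes $\mathsf C$ a category of fibrant objects. Then $\mathsf W$ contains every morphism of $\mathsf C$.

The same conclusion holds for $\mathsf C=\DG$ if $\mathsf W$ contains $T[1]\rr\to\ast$.
\end{thm}

The last statement shows that Theorem~A has no non-trivial variant, with the same fibrations, that inverts the projections $T[1]M\to\ast$ for all contractible $M$. In each of the three cases, $\mathsf C$ contains $\ast$ and $T[1]\rr$, and it is closed under restriction to open subsets and under the base changes of Proposition~\ref{prop:pullback}.

\begin{lem}\label{lem:two}
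If an object $\F$ of $\mathsf C$ has two distinct classical points, and $\F\to\ast$ lies in $\mathsf W$, then $\mathsf W$ contains every morphism.
\end{lem}
\begin{proof}
Let $x\neq x'$ be classical points, and let $\F^\circ$ be the restriction of $\F$ to the complement of $x'$. By (F1), the morphism $x:\ast\to\F^\circ$ factors as a morphism $\ast\to\F'$ in $\mathsf W$ followed by a fibration $\F'\to\F^\circ$. The composite $\F'\to\F$ is a fibration. It lies in $\mathsf W$ by two-out-of-three, since $\F'\to\ast$ and $\F\to\ast$ do. Its base change along $x'$ is $\varnothing\to\ast$, which is thus a fibration in $\mathsf W$. A further base change shows that $\varnothing\to\M$ lies in $\mathsf W$ for every $\M$. Two-out-of-three finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Every point of $T[1]\rr$ is classical, so the last statement follows from Lemma~\ref{lem:two}.

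In the other two cases, let $(e_0,e_1):\P\to T[1]\rr\times T[1]\rr$ be a path space object in $\mathsf C$. Then $e_0$ is a fibration in $\mathsf W$. Let $\F$ be its fiber over $0$. The morphism $\F\to\ast$ lies in $\mathsf W$, and $e_1:\F\to T[1]\rr$ is a fibration. The image of $0$ in $\P$ gives a classical point $x$ of $\F$. By Lemma~\ref{lem:two}, it suffices to find a second one.

Let $t$ be the pullback under $e_1$ of the coordinate of $\rr$. Since $e_1$ is a fibration, $t$ and $Qt$ are part of a coordinate system near $x$. In these coordinates put
$$Y=\Big[Q,\frac{\partial}{\partial(Qt)}\Big].$$
This is a derivation of degree zero, with $[Q,Y]=0$ and $Yt=1$. Because $L^0=0$, the ideal $\nn$ is generated by functions of non-zero degree, and so it is preserved by $Y$. Hence $Y$ induces a vector field $\bar Y$ on the base near $x$, and $\bar Y\bar t=1$.

Let $\zeta_j$ be the coordinates of degree $-1$, so that the functions $l_j=\overline{Q\zeta_j}$ are the components of the curvature. Then
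$$\bar Yl_j=\overline{Q(Y\zeta_j)}=\sum_ia_{ji}\,l_i$$
for some smooth functions $a_{ji}$. Along the integral curve of $\bar Y$ through $x$, the $l_j$ solve a homogeneous linear differential equation with zero initial value. They therefore vanish along this curve. The curve is not constant, since $\bar Y\bar t=1$, and all its points are classical.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} L.~Amorim and J.~Tu, \emph{The inverse function theorem for curved L-infinity spaces}, J. Noncommut. Geom. 16 (2022), 1445--1477.

\bibitem{BLX1} K.~Behrend, H.-Y.~Liao and P.~Xu, \emph{Differential graded manifolds of finite positive amplitude}, Int. Math. Res. Not. (2024), no.~8, 7160--7200; arXiv:2307.10242.

\bibitem{BLX2} K.~Behrend, H.-Y.~Liao and P.~Xu, \emph{On the structure of \'etale fibrations of $L_\infty$-bundles}, arXiv:2307.08179.

\bibitem{Br} K.~S.~Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans. Amer. Math. Soc. 186 (1973), 419--458.

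\bibitem{Ca} D.~Carchedi, \emph{Derived manifolds as differential graded manifolds}, arXiv:2303.11140.

\bibitem{CJ} A.~S.~Cattaneo and S.~Jiang, \emph{From $L_\infty$ algebroids to $L_\infty$ spaces: Part I}, arXiv:2606.24837.

\bibitem{Ci} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem{Fe} B.~V.~Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. 40 (1994), 213--238.

\bibitem{Go} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{Ji} S.~Jiang, \emph{Homotopy theory for curved $L_\infty$ spaces}, arXiv:2606.23965.

\bibitem{Ki} T.~Kim, \emph{Kuranishi spaces in a category of fibrant objects and their homotopy fiber products}, arXiv:2610.11594.

\bibitem{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

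\bibitem{KLS} A.~Kotov, C.~Laurent-Gengoux and V.~Salnikov, \emph{Normal forms of $\mathbb Z$-graded $Q$-manifolds}, arXiv:2212.05579.

\bibitem{KS} A.~Kotov and V.~Salnikov, \emph{The category of $\mathbb Z$-graded manifolds: what happens if you do not stay positive}, arXiv:2108.13496.

\bibitem{MR} I.~Moerdijk and G.~E.~Reyes, \emph{Models for smooth infinitesimal analysis}, Springer, 1991.

\bibitem{Nu} J.~Nuiten, \emph{Homotopical algebra for Lie algebroids}, Appl. Categ. Structures 27 (2019), 493--534.

\bibitem{Pi} D.~Pi\v stalo, \emph{Homotopical algebra of Lie-Rinehart pairs}, arXiv:2601.02895.

\bibitem{Pr} J.~P.~Pridham, \emph{An outline of shifted Poisson structures and deformation quantisation in derived differential geometry}, arXiv:1804.07622.

\bibitem{Ro} C.~L.~Rogers, \emph{An explicit model for the homotopy theory of finite type Lie $n$-algebras}, arXiv:1809.05999.

\bibitem{St} J.~Stasheff, \emph{Homological reduction of constrained Poisson algebras}, J. Differential Geom. 45 (1997), 221--240.

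\bibitem{Vy} J.~Vysok\'y, \emph{Global theory of graded manifolds}, arXiv:2105.02534.

\end{thebibliography}

\end{document}
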